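\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\centerline{\LARGE\bf Confinement and Born-Infeld Solitons}
\vspace{.4cm}
\centerline{\LARGE\bf in Brane-Antibrane Systems}
\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf ABSTRACT}
\vspace{.4cm}

\noindent
We construct a worldvolume action for a $(Dp,\bar{Dp})$ system, $3\le p\le 9$, in which a single condensate Higgses the relative $U(1)$ and confines the overall $U(1)$. In the action of Guti\'errez and Lozano these two mechanisms are decoupled, so that the $D(p-2)$ vortex has no massless gauge field and does not bind fundamental strings. We prove that the new action has multi-vortex solutions of finite thickness for every constant subcritical worldvolume field. Their Lagrangian, stress tensor and NS-NS and RR currents are those of $D(p-2)$-branes to all orders in that field, although the action contains no square root. The Born-Infeld Hamiltonian arises as a Bogomol'nyi bound. The vacuum is gapped, while each vortex traps an exactly massless photon. For $p=3$ we obtain a field theory whose minimal energy solitons have the exact square-root tension of all $(m,n)$-strings.

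\section{Introduction}

When a $Dp$-brane and an antibrane annihilate, the tachyon $T=|T|e^{i\chi}$ gives a mass to the relative vector field $A^-=A-A'$, and its vortices carry $D(p-2)$-brane charge \cite{SenRev}. Yi argued that the overall field $A^+=A+A'$ is confined, and that its flux tubes are fundamental strings \cite{Yi,BHY}. Guti\'errez and Lozano \cite{GL} gave this picture an explicit action by means of the Julia-Toulouse mechanism \cite{JT,QT}. Their final Lagrangian, which describes both effects at weak coupling, is
\begin{align}
L_{GL}=&-\tfrac14e^{-\phi}(F^-)^2-|T|^2(d\chi-A^-)^2-(d|T|)^2-V(|T|)\nonumber\\
&-e^{-\phi}(\F+W_2)^2-\frac{(dW_2)^2}{4|\tilde T|^2}-(d|\tilde T|)^2-V(|\tilde T|)\,,\label{GL}
\end{align}
together with the coupling $C_{p-1}\wedge F^-$. Here $\F=\frac12F^++B_2$, the 2-form $W_2$ describes the fluctuations of condensed magnetic defects, and $|\tilde T|$ is their density. The magnetic and electric vortices of (\ref{GL}) were identified as the $D(p-2)$-brane and the fundamental string by their charges.

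This identification does not extend to the dynamics, because the two lines of (\ref{GL}) have no worldvolume field in common. A vortex of $T$ leaves the spectrum of $W_2$ unchanged, so it does not acquire the massless photon of a D-brane. For the same reason the minimal energy is additive in the two charges, whatever the potential. In string theory the two objects bind, and for $p=3$ the tension of $m$ fundamental strings and $n$ D-strings is \cite{Schwarz,Witten}
\begin{equation}\label{mn}
\frac1{2\pi\alpha'}\sqrt{(m-nC_0)^2+n^2/g_s^2}\,.
\end{equation}

Other approaches recover part of this physics. Sen derived the Born-Infeld (BI) action on a vortex from a tachyon action which is itself of BI type \cite{SenDBI}. His vortex is infinitely thin, and the modes of $A^+$ away from it are treated as redundant rather than made massive. In actions of this type electric flux has the tension of the fundamental string but is free to spread \cite{GHY,SenF1}. The thick composites of D- and F-strings found in \cite{CKK} need a radial background flux whose energy diverges linearly.

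Ordinary field theories have also been used to model the bound states \cite{Saffin}. Jackson noticed that the Bogomol'nyi bound of $\mathcal N=2$ Abelian Higgs models has the square-root form of (\ref{mn}), but found no non-trivial solution attaining it \cite{Jackson}. In the classification of \cite{GEN} all the BPS solutions have a tension linear in the fluxes. A BI action does arise on thick sigma model walls in four dimensions, where the photon is dual to a scalar \cite{GPTT}. Finally, Dvali and Shifman proposed that a confining bulk can trap a gauge field on a defect \cite{DS} (see also \cite{KK}). Dubovsky and Rubakov realized this with the 2-form of \cite{QT} and a prescribed condensate profile in codimension one \cite{DR}.

In this paper we obtain confinement, the bound states and the BI action from one model. The main step is to identify the density of magnetic defects with $|T|$, so that confinement is switched off at the core of a vortex for topological reasons. The function $1-|T|^2$ and the Julia-Toulouse field then combine into a single form of mixed degree. For $3\le p\le9$ we show the following.
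\begin{enumerate}
\item There are exact solutions of finite thickness describing $n$ parallel vortices at arbitrary positions, with any constant longitudinal $\F$ such that $-\det(\eta+\F)>0$. They couple to the metric, to $B_2$ and to all the RR potentials as $n$ $D(p-2)$-branes do. There are also confined flux strings, of tension $1/2\pi\alpha'$.
\item The BI Hamiltonian is a lower bound for the energy, and these solutions attain it. For the $(F1,D(p-2))$ bound states no symmetry is assumed of the competing configurations. For $p=3$ the spectrum is exactly (\ref{mn}).
\item All fields are massive in the vacuum. Each vortex supports a normalizable massless photon, separated by a gap from the massive modes of the 2-form.
\end{enumerate}
Like (\ref{GL}), our action is a proposal and is not derived from string amplitudes. The statements above are exact classical results about it.

Section 2 presents the action and its dual. Section 3 constructs the solitons and derives the BI action. Section 4 proves the energy bound, and section 5 studies the gauge field on the vortices. In section 6 we discuss what the model does not capture.

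\section{The $(Dp,\bar{Dp})$ system with a single condensate}

We set $2\pi\alpha'=1$, take the metric flat and mostly plus and the dilaton constant, and omit the transverse scalars as in \cite{GL}. The D-brane tensions obey $\tau_{p-2}=2\pi\tau_p$ and $\tau_1=1/g_s$, and the RR charges are $\mu_p=g_s\tau_p$. For sums of forms we write $\ip XY=\sum_k\frac1{k!}X_{M_1\dots M_k}Y^{M_1\dots M_k}$ and $X^2=\ip XX$. Let
\begin{equation}
f=|T|\,,\qquad s=1-f^2\,,\qquad a=A^--d\chi\,,\qquad K=\lfloor (p-1)/2\rfloor\,.
\end{equation}

Magnetic defects violate the Bianchi identity of $\F$, and with it those of all its exterior powers. We introduce one Julia-Toulouse field for each power that fits on a $D(p-2)$-brane, $W=W_2+\dots+W_{2K}$, and define
\begin{equation}\label{sigma}
\sigma=e^{\F}\wedge(s+W)\,,\qquad D\sigma=d\sigma-dB_2\wedge\sigma=e^{\F}\wedge d(s+W)\,.
\end{equation}
These are truncated above degrees $2K$ and $2K+1$ respectively. The components of $\sigma$ are $\sigma_0=s$, $\sigma_2=s\F+W_2$, and so on. We also need
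\begin{equation}
\Omega=s^{K-1}\sigma-\sum_{k=0}^K\frac{s^{K-k}}{k!}\,\sigma_2^{\wedge k}\,,
\end{equation}
which vanishes whenever $\sigma$ is $s$ times the exponential of a 2-form. A shift $\F\to\F+\delta\F$ at fixed $T$ and $W$ multiplies each of $\sigma$, $D\sigma$ and $\Omega$ by $e^{\delta\F}$.

The action that we propose is
\begin{equation}\label{action}
S=-\tau_p\int d^{p+1}x\,\Bigl\{\frac14(F^-)^2+f^2a^2+\frac{(D\sigma)^2}{4f^2}+\sigma^2+\frac{\Omega^2}{f^2}\Bigr\}
+\mu_p\int C\wedge\bigl(F^-\wedge\sigma-a\wedge D\sigma\bigr)\,,
\end{equation}
where $C$ is the sum of the RR potentials. The defects should have no fluctuations where their density vanishes. As part of the definition of the model we therefore require the pull-back of $W$ to the zero locus $Z$ of the tachyon to vanish:
\begin{equation}\label{core}
\sigma|_Z=e^{\F}|_Z\,.
\end{equation}
A solution is a configuration at which $S$ is stationary under compactly supported variations preserving (\ref{core}), including those that displace $Z$.

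The 0-form part of $\sigma$ contributes $(df)^2+(1-f^2)^2$ to the bracket in (\ref{action}). The fields $T$ and $A^-$ thus form a self-dual Abelian Higgs model, of the kind used for brane-antibrane pairs in \cite{OPW}. The coupling to $C_{p-1}$ is through $F^--d(f^2a)$, whose tachyonic term has the form found in \cite{KW}. For $p=3,4$ we have $K=1$ and $\Omega\equiv0$. At constant $B_2$ the bracket is then obtained from (\ref{GL}) by renaming $\F+W_2$ as $\sigma_2$, taking $|\tilde T|\propto|T|$, and keeping a single kinetic term and potential for the modulus.

The action meets the conditions of gauge invariance, Lorentz invariance and Coulomb limit imposed in \cite{QT,GL}. The Julia-Toulouse gauge symmetry reads
\begin{equation}
A^+\to A^+-2\Lambda_1\,,\qquad s+W\to e^{d\Lambda_1}\wedge(s+W)\,.
\end{equation}
It preserves (\ref{core}) when $d\Lambda_1|_Z=0$, so $A^+$ can be absorbed in $W$ everywhere except on $Z$. If $f\to0$ everywhere, finiteness of the action requires $D\sigma=\Omega=0$, so that $\sigma=e^{\F}$ after a redefinition of $A^+$. The bracket becomes $1+\F^2+\frac14(F^-)^2+O(\F^4)$, which contains the correctly normalized Maxwell terms of the two branes.

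In the vacuum $f=1$, $a=\sigma=0$, the term $\Omega^2$ is at least quartic in the fluctuations. The quadratic part of the bracket is $\frac14(da)^2+a^2+\frac14(d\sigma)^2+\sigma^2$. Every field has mass $2$, and both $U(1)$'s are absent at low energies.

\subsection{The dual Higgs model}

We dualize $\sigma_2$ as in \cite{Sugamoto,GL}, working away from $Z$ with $B_2=C=0$. Take first $p=3,4$. Replace $d\sigma_2$ by an independent 3-form $G_3$ and add $\tau_p\int\tilde a\wedge(G_3-d\sigma_2)$, with $\tilde a$ a $(p-2)$-form. After an integration by parts $G_3$ and $\sigma_2$ appear algebraically. Up to orientation signs their equations are $G_3=2f^2*\tilde a$ and $\sigma_2=\frac12*d\tilde a$. Substituting, and using $(*X)^2=-X^2$, we find
\begin{equation}\label{dual}
\tilde L=-\tau_p\Bigl\{\frac14(da)^2+\frac14(d\tilde a)^2+f^2(a^2+\tilde a^2)+(df)^2+(1-f^2)^2\Bigr\}\,.
\end{equation}
With $\tilde a=(A^-_{p-2}-d\chi_{p-3})/\tau_{p-2}$ this contains the Higgs-St\"uckelberg model for the relative $(p-2)$-form of \cite{Yi,GL}, now sharing its modulus with the perturbative one. For $p\ge5$ the same steps apply to the action with $\Omega$ and the higher forms omitted.

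For $p=3$ a constant axion adds $\mu_3C_0(da\wedge\sigma_2-a\wedge G_3)$, which replaces $\tilde a$ by $\tilde a-g_sC_0a$. Writing $\tilde a=g_s\hat a$, the two vectors then enter (\ref{dual}) only through the quadratic form $(\hat a-C_0a)^2+a^2/g_s^2$ that appears in (\ref{mn}). The modulus and the two phases parametrize a cone over a torus. They are not two independent complex scalars, which is why the obstructions of \cite{Jackson,GEN} do not apply.

\section{Solitons and the Born-Infeld action}

We split the worldvolume as $\R^{1,p-q}\times\R^q$, with longitudinal coordinates $x^\mu$ and transverse coordinates $y^i$. Vortices have $q=2$ and flux strings have $q=p-1$. Both are built from one scalar equation, which we solve first. The background has $B_2=C=0$, and the currents are read off by varying around it.

\subsection{The profile equation}

Let $q\ge2$, let $y_1,\dots,y_N\in\R^q$ be distinct, and let $c_j>0$. Let $\Gamma$ be the standard fundamental solution of $\Delta\Gamma=\delta$. We claim that
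\begin{equation}\label{taubes}
\Delta u=4(e^u-1)+\sum_jc_j\,\delta(y-y_j)
\end{equation}
has a unique solution which vanishes at infinity and differs from $c_j\Gamma(y-y_j)$ by a $C^2$ function near each $y_j$. It is negative, and $u$ and $\nabla u$ decay exponentially. For $q=2$ and integer $c_j/4\pi$ this is Taubes' theorem \cite{Taubes}, and real weights on compact surfaces are treated in \cite{BB}. We include a proof covering all the cases that we need.

Let $u_0$ be the potential of the point charges $c_j$, each screened by a smooth, spherical, compactly supported cloud of opposite charge. By Newton's theorem $u_0\le0$ and $u_0$ has compact support. Moreover $\Delta u_0=\sum_jc_j\delta(y-y_j)-g$, where $0\le g\le1$ if the clouds are wide enough. The function $e^{u_0}$ is H\"older continuous, and $w=u-u_0$ must satisfy
\begin{equation}
\Delta w=4(e^{u_0+w}-1)+g\,.
\end{equation}
The constant $w=-1$ is a subsolution, because $4(e^{-1}-1)+1<0$. For a supersolution, take a smooth compactly supported function whose Laplacian is $-4$ near each $y_j$, and add a large constant. The required inequality is automatic near the $y_j$, and it holds elsewhere because $u_0$ is bounded below there.

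On every ball there is a solution between an ordered sub- and supersolution \cite{Sattinger}. Interior elliptic estimates then give a bounded $C^2$ solution $w$ on $\R^q$. Outside a large ball $u$ is bounded and $\Delta u=[4(e^u-1)/u]\,u$, with the bracket bounded below by a positive constant. This gives the exponential decay. The maximum principle gives $u<0$ and, applied to the difference of two solutions, uniqueness.

We now set $f=e^{u/2}$, so that $\nabla s=-f^2\nabla u$. Multiplying (\ref{taubes}) by a bounded continuous function $\varphi$, differentiable away from the $y_j$, and integrating by parts outside shrinking balls, we obtain
\begin{equation}\label{key}
Q(s,\varphi)=\frac14\sum_jc_j\,\varphi(y_j)\,,\qquad
Q(\psi,\varphi)\equiv\int d^qy\,\Bigl(\frac{\nabla\psi\cdot\nabla\varphi}{4f^2}+\psi\varphi\Bigr)\,.
\end{equation}
In particular $\varphi=s$ gives
\begin{equation}\label{Y}
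\int d^qy\;Y=\frac14\sum_jc_j\,,\qquad Y\equiv|\nabla f|^2+s^2\,.
\end{equation}

\subsection{The exact solutions}

Let $\F$ be constant, with longitudinal legs only, and set $W=0$. Then
\begin{equation}\label{ansatz}
\sigma=s(y)\,e^{\F}\,,\qquad D\sigma=ds\wedge e^{\F}\,,\qquad\Omega=0\,.
\end{equation}
Nothing is lost in the truncation, since $e^{\F}$ has degree at most $2K$. The principal minors of an antisymmetric matrix are squares of Pfaffians, and these Pfaffians are the components of $e^{\F}$. This gives the standard identity
\begin{equation}
\gamma^2\equiv\ip{e^{\F}}{e^{\F}}=-\det(\eta+\F)\,.
\end{equation}
The solutions are the following, with $n_j$ and $m_j$ positive integers.

\medskip\noindent
{\it Vortices.} Take $q=2$, any $\F$ with $\gamma>0$, and
\begin{equation}\label{vortex}
c_j=\frac{4\pi n_j}{\gamma}\,,\qquad\chi=\sum_jn_j\theta_j\,,\qquad a=-\frac\gamma2\star du\,.
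\end{equation}
Here $\theta_j$ is the angle around $y_j$ and $\star$ is the Hodge star of the plane, with $\star d\log r=d\theta$. The singularity of $a$ at $y_j$ is $-n_jd\theta_j$, so $A^-=a+d\chi$ is regular. By (\ref{taubes}), $F^-=2\gamma s\,dy^1\wedge dy^2$.

\medskip\noindent
{\it Flux strings.} Take $q=p-1$ and
\begin{equation}\label{string}
\F=dx^0\wedge dx^1\,,\qquad\gamma=0\,,\qquad c_j=\frac{2m_j}{\tau_p}\,,\qquad\chi=A^-=0\,.
\end{equation}

\noindent
In both cases
\begin{equation}\label{equi}
f^2a^2=\gamma^2|\nabla f|^2=\frac{(D\sigma)^2}{4f^2}\,,\qquad\frac14(F^-)^2=\gamma^2s^2=\sigma^2\,.
\end{equation}

Let us check all the field equations. The term $\Omega^2$ has zero first variation. The equation of $A^-$ is trivial for the strings. For the vortices it reads $\frac12d(2\gamma s)+2f^2\star a=0$, and it holds because $ds=-f^2du$ and $\star a=\frac\gamma2du$. The equation of $\chi$ is its exterior derivative. Varying the explicit factors of $f^2$ in (\ref{action}) gives $a^2-(D\sigma)^2/4f^4$, which vanishes by (\ref{equi}).

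The remaining variations at fixed $Z$, of $f$, $W$ and $A^+$, act through $\sigma$:
\begin{equation}\label{var}
\delta S=-2\tau_p\int d^{p+1}x\,\Bigl\{\frac{\ip{ds\wedge e^{\F}}{d\delta\sigma}}{4f^2}+s\,\ip{e^{\F}}{\delta\sigma}\Bigr\}\,.
\end{equation}
The longitudinal derivatives in $d\delta\sigma$ integrate to zero. What is left is the $x$-integral of $-2\tau_pQ(s,\varphi)$ with $\varphi=\ip{e^{\F}}{\delta\sigma}$. By (\ref{key}) and (\ref{core}),
\begin{equation}\label{var2}
\delta S=-\frac{\tau_p}2\sum_jc_j\int_{y=y_j}d^{p+1-q}x\;\ip{e^{\F}}{\delta\F\wedge e^{\F}}\,.
\end{equation}
This vanishes because $\delta\F=\frac12d\delta A^+$ and $\F$ is constant.

Finally, displacements of $Z$ are generated by diffeomorphisms. Stationarity under them means that the stress tensor is conserved as a distribution, also across the cores. Its mixed components vanish, since they pair forms with different numbers of transverse legs. Its transverse components are
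\begin{equation}
T_{ij}=2\tau_p\Bigl\{f^2a_ia_j+\gamma^2\partial_if\partial_jf+\delta_{ij}\Bigl(\frac14(F^-)^2-\gamma^2Y\Bigr)\Bigr\}\,.
\end{equation}
For the strings each term is zero. For the vortices $fa$ and $\gamma\,df$ are orthogonal and have equal length, so the first two terms add up to $\gamma^2|\nabla f|^2\delta_{ij}$, and again $T_{ij}=0$. The longitudinal components, computed below, are integrable functions of $y$ alone. The stress tensor is therefore conserved, and (\ref{vortex}) and (\ref{string}) are exact solutions.

Near the core of a vortex $f\sim r^{n_j/\gamma}$. The tachyon is continuous but in general not smooth there. The energy density is always integrable, and it is bounded if $\gamma\le n_j$ for all $j$, as happens for every purely electric field.

\subsection{Charges and tensions}

We now vary the longitudinal metric $g_{\mu\nu}$ and $B_{\mu\nu}$ at fixed $T$, $A^\pm$ and $W$. Components of $B_2$ with transverse legs do not couple at first order, again by counting legs. The Lagrangian density is
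\begin{equation}\label{red}
-\tau_p\sqrt{-g}\,\bigl(X+\gamma^2Y\bigr)\,,\qquad X=\tfrac14(F^-)^2+f^2a^2\,,\qquad\gamma^2=\det(1+g^{-1}\F)\,,
\end{equation}
where $X$ and $Y$ are unaffected by the variation. On the solution $X=\gamma^2Y$. For the vortices the value of (\ref{red}) is then $-2\tau_p\gamma Y\cdot\sqrt{-g}\,\gamma$, and its first variation is $-2\tau_p\gamma Y\cdot\delta(\sqrt{-g}\,\gamma)$. The RR current is
\begin{equation}
F^-\wedge\sigma-a\wedge D\sigma=(sF^-+ds\wedge a)\wedge e^{\F}=2\gamma Y\,dy^1\wedge dy^2\wedge e^{\F}\,.
\end{equation}
The same profile $\rho(y)=\gamma Y/\pi$ multiplies all three quantities, and by (\ref{Y}) it integrates to $n=\sum_jn_j$. Hence the on-shell Lagrangian and all the currents are those of
\begin{equation}\label{DBI}
\int d^2y\,\rho(y)\,\Bigl\{-\tau_{p-2}\int d^{p-1}x\,\sqrt{-\det(g+\F)}+\mu_{p-2}\int C\wedge e^{\F}\Bigr\}\,,\qquad\int d^2y\,\rho=n\,.
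\end{equation}
This is the action of $n$ $D(p-2)$-branes, to all orders in $\F$ and for arbitrary positions $y_j$.

Write $\F=dx^0\wedge E+M$, with $M$ the magnetic part, so that
\[
\gamma^2=\det(1+M)\,\bigl(1-E\cdot(1+M^TM)^{-1}E\bigr)\,.
\]
The density of fundamental string charge is $\Pi=-n\tau_{p-2}\,\partial\gamma/\partial E$. It takes every value in $\R^{p-2}$ as $E$ ranges over the subcritical fields. The momentum density has modulus $|P|=|M\Pi|$, and the Legendre transform gives the energy per unit volume
\begin{equation}\label{ham}
\E=\sqrt{n^2\tau_{p-2}^2\det(1+M)+\Pi^2+P^2}\,.
\end{equation}
For $M=0$ this is the tension of the $(F1,D(p-2))$ bound state.

For the flux strings $X=\gamma=0$, and the variation of (\ref{red}) is $-\tau_pY\delta(\gamma^2)$, with $\gamma^2=1+\F_{01}^2/\det g$. This gives $T^{\mu\nu}=-2\tau_pY\eta^{\mu\nu}$ and a charge density $2\tau_pY$. By (\ref{Y}) the tension and the charge both equal $m=\sum_jm_j$, as they should for $m$ fundamental strings.

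The charge is quantized in the usual way. Along a compact direction the holonomy of $\frac12A^+$ at fixed $A^-$ is an angle, and the number of strings is its conjugate momentum. For $p=3$ this gives $\Pi=m\in\mathbb Z$. A constant axion multiplies $d(a\wedge\sigma_2)$ away from $Z$, so it contributes the topological term $C_0\sum_jn_j\int_{y=y_j}\F$. This leaves the solutions unchanged and shifts the quantization condition to $\Pi=m-nC_0$. Equation (\ref{ham}) is then exactly (\ref{mn}).

\section{The Born-Infeld Hamiltonian as a Bogomol'nyi bound}

We next show that these solutions minimize the energy, by an extension of Bogomol'nyi's argument \cite{Bog}. Compactify the $p-2$ longitudinal space directions on a torus. Let $\E$, $P$ and $\Pi$ be the energy, longitudinal momentum and longitudinal string charge, integrated over the transverse plane and averaged over the torus. Consider any finite energy configuration, static or not, with flux $2\pi n\ge0$ of $F^-$ through the plane. We assume that $\sigma$ is bounded and continuous, that the fields are differentiable away from $Z$, that $Z$ has measure zero, and that $a=o(1/|y|)$ at infinity. Then
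\begin{equation}\label{b1}
\E\ge\sqrt{n^2\tau_{p-2}^2+\Pi^2+P^2}\,.
\end{equation}
If the configuration is also invariant under translations of the torus, with longitudinal magnetic field $M$, then
\begin{equation}\label{b2}
\E\ge\sqrt{n^2\tau_{p-2}^2\det(1+M)+\Pi^2+P^2}\,.
\end{equation}

To prove this, note that the Lagrangian is a sum of terms $-\tau_p\Phi^2$, where $\Phi$ runs over
\[
\tfrac12F^-\,,\qquad fa\,,\qquad D\sigma/2f\,,\qquad\sigma\,,\qquad\Omega/f\,.
\]
Write $\Phi=\Phi_b+dx^0\wedge\Phi_e$, with $\Phi_b$ and $\Phi_e$ spatial. Choose constant vectors $v$ and $\epsilon$ along the torus, and $\kappa>0$, with $v^2+\epsilon^2+\kappa^2=1$. Each $\Phi$ contributes $\tau_p(\Phi_e^2+\Phi_b^2)$ to the energy density and $-2\tau_p\ip{\Phi_e}{\iota_v\Phi_b}$ to the density of $v\cdot P$. Under $\delta B_2=dx^0\wedge\epsilon$ the last three forms change by $\delta B_2\wedge\Phi$. Each of them therefore contributes $2\tau_p\ip{\Phi_e}{\epsilon\wedge\Phi_b}$ to the density of $\epsilon\cdot\Pi$.

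The operator $\mathcal O=\epsilon\wedge{}-\iota_v$ satisfies $\mathcal O\mathcal O^\dagger+\mathcal O^\dagger\mathcal O=v^2+\epsilon^2$. For the last three forms this implies
\begin{equation}\label{cliff}
\Phi_e^2+\Phi_b^2-2\ip{\Phi_e}{\mathcal O\Phi_b}\ge\Phi_b^2-(\mathcal O\Phi_b)^2\ge\kappa^2\Phi_b^2\,.
\end{equation}
For the first two forms the corresponding expression is at least $\Phi_b^2-(\iota_v\Phi_b)^2$. This is at least the square of the purely transverse part of $\Phi_b$, which $\iota_v$ annihilates. The density of $\E-v\cdot P-\epsilon\cdot\Pi$ is thus bounded below by
\begin{equation}\label{dens}
\tau_p\Bigl\{\frac14(F^-_\perp)^2+f^2a_\perp^2+\kappa^2\frac{(D\sigma)_b^2}{4f^2}+\kappa^2\sigma_b^2\Bigr\}\,.
\end{equation}

Now define a function $\psi$, and a constant $\psi_0$, by
\begin{align*}
\psi&=\kappa s\,,&\psi_0&=\kappa&&\text{for (\ref{b1})}\,,\\
\psi&=\frac{\kappa\,\ip{e^M}{\sigma}}{\sqrt{\det(1+M)}}\,,&\psi_0&=\kappa\sqrt{\det(1+M)}&&\text{for (\ref{b2})}\,.
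\end{align*}
In both cases $\psi=\psi_0$ on $Z$, by (\ref{core}). In both cases the Cauchy-Schwarz inequality gives $\psi^2\le\kappa^2\sigma_b^2$ and $|\nabla_\perp\psi|^2\le\kappa^2(D\sigma)_b^2$. In the second case this uses translation invariance, which makes the part of $(D\sigma)_b$ with one transverse leg equal to the transverse gradient of the longitudinal part of $\sigma_b$.

These two inequalities remain true for $\psi_t=\min(\psi,t)$, where $0<t<\psi_0$. On each transverse plane the integral of (\ref{dens}) is therefore at least
\begin{equation}
\tau_p\int_{\R^2}\bigl(\psi_tF^-+d\psi_t\wedge a\bigr)=\tau_p\int_{\R^2}\Bigl(tF^-+d\bigl[(\psi_t-t)\,a\bigr]\Bigr)=n\tau_{p-2}\,t\,.
\end{equation}
There is no boundary term, because $(\psi_t-t)a$ vanishes near $Z$ and is $o(1/|y|)$ at infinity. Letting $t\to\psi_0$ we get
\begin{equation}
\E\ge v\cdot P+\epsilon\cdot\Pi+n\tau_{p-2}\,\psi_0\,.
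\end{equation}
Taking the supremum over the unit vector $(v,\epsilon,\kappa)$ proves (\ref{b1}) and (\ref{b2}).

By (\ref{ham}) all the vortices attain (\ref{b2}), and those with $M=0$ attain (\ref{b1}). The flux strings attain the bound $\E\ge|\Pi|$, which follows pointwise from (\ref{cliff}) as $\kappa\to0$ and needs no compactification. In particular, for $p=3$ the tension (\ref{mn}) is the absolute minimum in every charge sector. At $C_0=0$ and weak coupling a D-string absorbs a fundamental string at an energy cost of about $g_s/2$ per unit length. In (\ref{GL}) the cost is the full tension of the flux string.

\section{The gauge field on the vortex}

Consider the vortices (\ref{vortex}) with $\F=0$, so that $\gamma=1$ and $f\sim r^{n_j}$ near $y_j$. At quadratic order $\sigma_2$ does not mix with the other fields, and its Lagrangian is
\begin{equation}\label{quad}
-\tau_p\Bigl\{\frac{(d\sigma_2)^2}{4f^2}+\ip{\sigma_2}{\sigma_2}\Bigr\}\,.
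\end{equation}
By (\ref{core}), $\sigma_2$ restricts to a closed field strength $\F_j(x)$ on the $j$-th core. This is the setting of \cite{DR}, with the difference that the profile is now a solution and its zeros are topologically protected.

If $Q(\psi,\psi)<\infty$, the average of $\psi$ over a circle around $y_j$ has a limit $\psi(y_j)$ as the circle shrinks, and this limit is a continuous functional in the norm $Q$. Indeed, the variation of the average across a small disc is at most $\frac1{2\pi}\int d^2y\,|\nabla\psi|/r$. The Cauchy-Schwarz inequality controls this, since $f^2/r^2$ is locally integrable. By the Riesz theorem the $Q$-orthogonal complement of the functions vanishing at all the $y_j$ has dimension $N$. Let $\psi_1,\dots,\psi_N$ be its basis with $\psi_j(y_k)=\delta_{jk}$, and take
\begin{equation}\label{zero}
\sigma_2=\sum_j\psi_j(y)\,\F_j(x)\,.
\end{equation}

This solves the linearized equations whenever each $\F_j$ obeys Maxwell's equations. As in (\ref{var}), the longitudinal derivatives of $\delta\sigma_2$ drop out, now because $d*\F_j=0$. The rest of the variation is proportional to $\sum_{j,k}Q(\psi_j,\psi_k)\int\ip{\F_j}{\delta\F_k}$, which vanishes for the same reason. Substituting (\ref{zero}) in (\ref{quad}) gives
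\begin{equation}
S=-\frac{\tau_{p-2}}2\int d^{p-1}x\sum_{j,k}\mathcal N_{jk}\ip{\F_j}{\F_k}\,,\qquad\mathcal N_{jk}=\frac1\pi Q(\psi_j,\psi_k)\,,
\end{equation}
with $\mathcal N$ finite and positive definite. Equation (\ref{key}) extends to all $\varphi$ of finite norm, and implies
\begin{equation}
\sum_j\psi_j=s\,,\qquad\sum_k\mathcal N_{jk}=n_j\,.
\end{equation}
Thus $N$ separated vortices carry a massless $U(1)^N$ gauge theory, as separated D-branes do. For one unit vortex $\mathcal N=1$, which is exactly the gauge coupling of a $D(p-2)$-brane.

The massive modes of (\ref{quad}) are separated from these photons by a gap. In its rest frame, a normalizable mode of mass $\omega>0$ has the form $\sigma_2=e^{-i\omega x^0}(\beta-i\omega\,dx^0\wedge\lambda)$, where $\beta$ and $\lambda$ are spatial forms depending on $y$. The Bianchi identity on the cores forces the longitudinal part of $\beta$ to vanish at each $y_j$. The action is proportional to $\omega^2V-U$, with
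\begin{equation}
U=\int d^2y\,\Bigl(\frac{|d\beta|^2}{4f^2}+|\beta|^2\Bigr)\,,\qquad V=\int d^2y\,\Bigl(\frac{|\beta-d\lambda|^2}{4f^2}+|\lambda|^2\Bigr)\,.
\end{equation}
Stationarity implies that $\lambda$ minimizes $V$ at fixed $\beta$, and that $U=\omega^2V$. It is therefore enough to find, for each $\beta$, some $\lambda$ with $V\le\text{const}\cdot U$.

On a small disc of radius $R$ centred at $y_j=0$, let $z=h\,d\beta$. Here $h$ is the homotopy operator of the Poincar\'e lemma, $(h\alpha)(y)=\int_0^1dt\,t^{k-1}\iota_y\alpha(ty)$ on forms with $k\ge1$ transverse legs. In $L^2$ of the disc, rescaling gives $\|\alpha(ty)/r^{n_j}\|\le t^{n_j-1}\|\alpha/r^{n_j}\|$, and hence $\|z/r^{n_j}\|\le R\,\|d\beta/r^{n_j}\|$. The form $\beta-z$ is closed and has no purely longitudinal part. By the $L^2$ Poincar\'e lemma it equals $d\lambda_j$, with $\|\lambda_j\|\le\text{const}\cdot\|\beta-z\|$. Take $\lambda=\sum_j\zeta_j\lambda_j$, where $\zeta_j$ is a cutoff supported in the disc and equal to one near $y_j$. Then $\beta-d\lambda=z$ near each core, and elsewhere $f$ is bounded below. This gives $V\le\text{const}\cdot U$, with a constant that depends only on the background, so $\omega$ is bounded away from zero.

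The diagonal photon also exists beyond the linear approximation. Let $\F(x)$ be any Maxwell field on $\R^{1,p-2}$ with $\ip\F\F=0$ and $\F\wedge\F=0$, such as a plane wave of arbitrary profile and amplitude. Then $\gamma=1$, and $e^{\F}=1+\F$ is closed and coclosed. These properties replace the constancy of $\F$ in (\ref{var}) and (\ref{var2}). The longitudinal stress tensor is $\rho(y)$ times the sum of a constant and the Maxwell tensor, so it is conserved. Hence (\ref{ansatz}) and (\ref{vortex}) remain an exact solution of (\ref{action}).

\section{Discussion}

Tying the magnetic condensate to the perturbative tachyon preserves the mechanisms of \cite{GL}: both $U(1)$'s leave the low energy spectrum, electric flux is confined, and the dual description is a Higgs phase for the $(p-2)$-form. It also gives the vortex the gauge field, the non-linear action and the bound states with fundamental strings that characterize a D-brane. For $p=3,4$ this takes one field fewer than (\ref{GL}). For $p\ge5$ the higher forms are needed to obtain the complete determinant. Without them the construction of section 3 gives $\gamma^2=1+\ip\F\F$, which agrees with the determinant when $\F\wedge\F=0$.

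The model has limitations. Its coefficients are tuned to a self-dual point, and (\ref{core}) is a postulate. The determinant enters through the norm of $e^{\F}$, whereas the square root results from the adjustment of the vortex profile to the field. The top of the potential is not described quantitatively: its height is $\tau_p$ rather than $2\tau_p$, and the squared mass of the tachyon is $-1/\pi\alpha'$ rather than $-1/2\alpha'$. As in \cite{GL}, the vacuum has massive excitations, which the open string vacuum is not expected to have. We have established (\ref{DBI}) for constant fields and for null Maxwell fields. For general fields one expects derivative corrections controlled by the thickness of the vortex.

Since a flux string can now release its flux into the unconfined core of a vortex, the model should also contain strings ending on the $D(p-2)$-brane and, for $p=3$, string junctions. We have not constructed these solutions.

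\end{document}
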